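\documentclass[11pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsthm,amsmath}

\title{A short proof of the structure theorems for\\ Hardy--Sobolev--Maz'ya inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}^n_+}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Filippas, Tertikas and Tidblom determined which linear combinations of the
potentials $(x_1^2+\ldots+x_m^2)^{-1}$ satisfy Hardy's inequality in the
half-space, and which of these leave room for the critical Sobolev term.
We give a short proof of both results. The inequalities come from one
divergence identity, and all the optimality statements come from one Rayleigh
quotient that can be evaluated exactly.
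\end{abstract}

\section{Introduction}

In the half-space $\Rp=\{x\in\R^n: x_1>0\}$, Hardy's inequality takes the form
\[
\int_{\Rp}|\nabla u|^2dx\ \geq\ \frac14\int_{\Rp}\frac{u^2}{x_1^2}\,dx,
\qquad u\in C_0^\infty(\Rp).
\]
Although $\frac14$ cannot be increased, other terms can be added on the right.
For $n\geq3$ and $2^*=\frac{2n}{n-2}$, Maz'ya \cite[Section 2.1.6]{Maz} proved that
\[
\int_{\Rp}|\nabla u|^2dx\ \geq\ \frac14\int_{\Rp}\frac{u^2}{x_1^2}\,dx
+C_n\left(\int_{\Rp}|u|^{2^*}dx\right)^{\frac{2}{2^*}},
\qquad u\in C_0^\infty(\Rp),
\]
with $C_n>0$. The best value of $C_n$ is studied in \cite{BFL,TT}, and other
domains are treated in \cite{FMT,FL}.

One may also add inverse squares of the distances
\[
r_m=(x_1^2+\ldots+x_m^2)^{1/2},\qquad m=1,\ldots,n,
\]
to subspaces of the boundary. For $\beta\in\R^n$ put
\[
Q_\beta[u]=\int_{\Rp}|\nabla u|^2dx-\sum_{m=1}^n\beta_m\int_{\Rp}\frac{u^2}{r_m^2}\,dx .
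\]
Filippas, Tertikas and Tidblom \cite{FTT} described the admissible coefficients
by the relations
\begin{equation}\label{ab}
\beta_1=\frac14-\alpha_1^2,\qquad
\beta_m=\Big(\alpha_{m-1}-\frac12\Big)^2-\alpha_m^2,\quad m=2,\ldots,n.
\end{equation}
Their two main theorems are the following.

\medskip\noindent
\textbf{Theorem A} (\textbf{Improved Hardy inequality} \cite{FTT})\\
{\it {\bf i)} If $\beta$ is given by \eqref{ab} with $\alpha\in\R^n$, then
$Q_\beta[u]\geq0$ for all $u\in C_0^\infty(\Rp)$.\\
{\bf ii)} Conversely, if $\beta\in\R^n$ and $Q_\beta[u]\geq0$ for all
$u\in C_0^\infty(\Rp)$, then \eqref{ab} holds with some
$\alpha_1,\ldots,\alpha_n\leq0$.}

\medskip\noindent
\textbf{Theorem B} (\textbf{Improved Hardy--Sobolev--Maz'ya inequality} \cite{FTT})\\
{\it Let $n\geq3$, and let $\beta$ be given by \eqref{ab} with
$\alpha_1,\ldots,\alpha_n\leq0$. The inequality
\begin{equation}\label{HSM}
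Q_\beta[u]\ \geq\ C\left(\int_{\Rp}|u|^{2^*}dx\right)^{\frac{2}{2^*}},
\qquad u\in C_0^\infty(\Rp),
\end{equation}
holds with some $C>0$ if and only if $\alpha_n<0$.}

\medskip
Most of the work in \cite{FTT} goes into optimality. Theorem A(ii) is proved
there one coefficient at a time. A solution of infinite energy is truncated by
two logarithmic cutoffs, and the resulting terms are estimated in an iterated
limit. The case $\alpha_n=0$ of Theorem B takes a further family of test
functions, while the case $\alpha_n<0$ rests on an inductively constructed chain
of weighted Sobolev inequalities. The same scheme is applied to interior
singularities in \cite{FTT2}. Devyver, Pinchover and Psaradakis
\cite[Section 6]{DPP}, who quote Theorem A, proved that $Q_\beta$ is critical when
$\alpha_n=0$. This also rules out \eqref{HSM} in that case; see \cite{PT} for the
connection with criticality theory.

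Our aim is a simpler proof of Theorems A and B in their full generality. We use
test functions of \emph{finite} energy, with exponents that are not tied to
$\beta$. Wallis' formula gives their Rayleigh quotient exactly, and optimizing the
exponents amounts to minimizing $b+\mu/b$ over $b>0$. There are no error terms to
estimate. The outcome is the following bound, valid for every $\beta$, from which
both optimality statements follow in a few lines.

\medskip\noindent
\textbf{Proposition C}
{\it Given $\beta\in\R^n$, define $\mu_1,\ldots,\mu_n\in[-\infty,\infty)$ by
\begin{equation}\label{mu}
\mu_1=\frac14-\beta_1,\qquad
\mu_{m+1}=\begin{cases}
\big(\sqrt{\mu_m}+\frac12\big)^2-\beta_{m+1}&\text{if }\mu_m\geq0,\\[2pt]
-\infty&\text{if }\mu_m<0.
\end{cases}
\end{equation}
Let $L>0$ and $A_L=\{x\in\Rp:1<|x|<e^L\}$. Then
\begin{equation}\label{ann}
\inf_{0\neq u\in C_0^\infty(A_L)}\ \frac{Q_\beta[u]}{\int_{A_L}u^2|x|^{-2}dx}
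\ \leq\ \mu_n+\frac{\pi^2}{L^2}.
\end{equation}}

For the inequalities themselves we work with the ratios $r_m/r_{m+1}$, whose
gradients are orthogonal. One divergence identity then gives Theorem A(i) and
also takes the place of the chain of weighted Sobolev inequalities. Apart from
elementary facts, we quote only the Gagliardo--Nirenberg--Sobolev inequality
(see \cite{Maz}):
\begin{equation}\label{GNS}
\|f\|_{\frac{n}{n-1}}\leq\int_{\R^n}|\nabla f|\,dx,\qquad f\in C_0^1(\R^n),\quad n\geq2.
\end{equation}

Two ingredients are retained from \cite{FTT}, and both are written out below. One
is the substitution $u=\phi v$, with the same function $\phi$ factored
differently. The other is the passage from an $L^1$ Hardy inequality to a Sobolev
term through \eqref{GNS}, as in \cite[Theorem C]{FTT}; see also \cite{Maz,FMT}.
Separation of variables is of course classical: $(a+\frac12)^2$ is the lowest
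P\"oschl--Teller eigenvalue \cite{PoT} for the potential
$(a^2-\frac14)/\sin^2\theta$, $a\geq0$, and reductions to an angular problem
appear in \cite{MS,DPP}. In \cite{FTT} spherical coordinates serve to estimate the
size of integrals.

Section 2 contains the proofs of Theorem A and Proposition C, and Section 3 the
proof of Theorem B. In Section 4 we extend the argument to weighted Sobolev terms.
Functions are real valued; the complex case follows by separating real and
imaginary parts.

\section{Improved Hardy inequalities in the half-space}

Integrals with no domain indicated are over $\Rp$, where every $r_m$ is smooth and
positive. We agree that $1/r_{n+1}^2$ means $0$. Set
\[
t_m=\frac{r_m}{r_{m+1}}\quad(m<n),\qquad t_n=r_n,\qquad \E_m=\nabla\ln t_m ,
\]
and note that $x_1=t_1\cdots t_n$.

\begin{lemma}\label{lem}
Let $w=t_1^{\sigma_1}\cdots t_n^{\sigma_n}$ with $\sigma\in\R^n$. For
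$m=1,\ldots,n$ we have $|\E_m|\leq1/x_1$ and
\begin{equation}\label{div}
\dv(w\E_m)=w\left(\frac{\sigma_m+m-2}{r_m^2}-\frac{\sigma_m+m-1}{r_{m+1}^2}\right).
\end{equation}
\end{lemma}

\begin{proof}
From $\nabla\ln r_m=(x_1,\ldots,x_m,0,\ldots,0)/r_m^2$ we get
$\Delta\ln r_m=(m-2)/r_m^2$ and $\nabla\ln r_j\cdot\nabla\ln r_m=1/r_m^2$ for
$j\leq m$. Hence
\[
\E_j\cdot\E_m=0\quad(j\neq m),\qquad
|\E_m|^2=\frac1{r_m^2}-\frac1{r_{m+1}^2},\qquad
\dv\E_m=\frac{m-2}{r_m^2}-\frac{m-1}{r_{m+1}^2}.
\]
Both claims follow, since $\nabla w=w\sum_j\sigma_j\E_j$.
\end{proof}

For $a\in\R^n$ we put $a_0=0$ and define
\[
\phi_a=\prod_{m=1}^n t_m^{s_m},\qquad s_m=a_m-\frac{m-2}{2},\qquad
B_m(a)=\Big(a_{m-1}+\frac12\Big)^2-a_m^2 .
\]
In this notation \eqref{ab} says that $\beta_m=B_m(-\alpha)$.

\begin{proof}[Proof of Theorem A, part (i)]
Since $\Delta\phi_a=\sum_m s_m\dv(\phi_a\E_m)$, identity \eqref{div} gives
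\[
-\frac{\Delta\phi_a}{\phi_a}
=\sum_{m=1}^n\left(\frac{(a_m+\frac12)^2-\frac14(m-1)^2}{r_{m+1}^2}
-\frac{a_m^2-\frac14(m-2)^2}{r_m^2}\right)
=\sum_{m=1}^n\frac{B_m(a)}{r_m^2}.
\]
Now integrate
$|\nabla(\phi_av)|^2=\phi_a^2|\nabla v|^2+\nabla\phi_a\cdot\nabla(\phi_av^2)$,
the last term by parts. For all $a,\beta\in\R^n$ and $v\in C_0^\infty(\Rp)$ we
obtain
\begin{equation}\label{gs}
Q_\beta[\phi_av]=\int\phi_a^2|\nabla v|^2dx
+\sum_{m=1}^n\big(B_m(a)-\beta_m\big)\int\frac{\phi_a^2v^2}{r_m^2}\,dx .
\end{equation}
Under \eqref{ab} the sum vanishes for $a=-\alpha$, and we take $v=u/\phi_a$.
\end{proof}

For the converse we use \eqref{gs} again, this time leaving the exponents free.

\begin{proof}[Proof of Proposition C]
Fix $b_1,\ldots,b_{n-1}>0$, $b_n=0$, and $g\in C_0^\infty(0,L)$ with
$\int_0^Lg^2=1$. Let
\[
v=g(\ln|x|),\qquad J_m=\int\frac{\phi_b^2v^2}{r_m^2}\,dx .
\]
Introduce spherical coordinates by $r=|x|$, $r_j=r_{j+1}\sin\theta_j$ and
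$x_{j+1}=r_{j+1}\cos\theta_j$ for $j<n$. In $\Rp$ each $\theta_j$ ranges over
$(0,\pi)$, and $dx=r^{n-1}dr\prod_{j<n}(\sin\theta_j)^{j-1}d\theta_j$. As
$t_j=\sin\theta_j$ for $j<n$, we have
\[
\phi_b^2\,dx=r\,dr\prod_{j<n}(\sin\theta_j)^{2b_j+1}d\theta_j,\qquad
r_m=r\prod_{m\leq j<n}\sin\theta_j .
\]
Therefore $\int\phi_b^2|\nabla v|^2dx=J_n\int_0^L(g')^2$, and
\[
J_m=\prod_{j<m}\int_0^\pi(\sin\theta)^{2b_j+1}d\theta\
\prod_{m\leq j<n}\int_0^\pi(\sin\theta)^{2b_j-1}d\theta\ <\ \infty .
\]
Wallis' formula
$k\int_0^\pi\sin^k\theta\,d\theta=(k-1)\int_0^\pi\sin^{k-2}\theta\,d\theta$,
valid for real $k>1$, yields
\begin{equation}\label{wallis}
J_m=\Big(1+\frac1{2b_m}\Big)J_{m+1},\qquad m<n.
\end{equation}

Apply \eqref{gs} with $a=b$ to $\eta(x_1/\varepsilon)v\in C_0^\infty(A_L)$, where
$\eta$ is smooth, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. We have
$|\nabla(\eta(x_1/\varepsilon))|\leq2\|\eta'\|_\infty/x_1$ and $J_1<\infty$, so
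dominated convergence applies as $\varepsilon\to0$. Thus the infimum in
\eqref{ann} is at most $\int_0^L(g')^2+T_n$, where
\[
T_m:=b_m^2+\frac1{J_m}\sum_{j=1}^m\big(B_j(b)-\beta_j\big)J_j .
\]
The infimum of $\int_0^L(g')^2$ over our functions $g$ is $\pi^2/L^2$, so it
remains to minimize $T_n$. We have $T_1=\frac14-\beta_1$ and, by \eqref{wallis},
\begin{align*}
T_{m+1}&=\Big(1+\frac1{2b_m}\Big)\big(T_m-b_m^2\big)
+\Big(b_m+\frac12\Big)^2-\beta_{m+1}\\
&=T_m+\frac12\Big(b_m+\frac{T_m}{b_m}\Big)+\frac14-\beta_{m+1}.
\end{align*}
In particular $T_m$ depends only on $b_1,\ldots,b_{m-1}$, and $T_{m+1}$ is an
increasing affine function of $T_m$. We may therefore minimize over one variable
after another. The infimum of $\frac12(b_m+\mu/b_m)$ over $b_m>0$ is $\sqrt\mu$ if
$\mu\geq0$, and $-\infty$ if $\mu<0$. Hence the numbers $\inf_bT_m$ obey the
recursion \eqref{mu}, and $\inf_bT_n=\mu_n$.
\end{proof}

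\begin{proof}[Proof of Theorem A, part (ii)]
If $Q_\beta\geq0$, then letting $L\to\infty$ in \eqref{ann} gives $\mu_n\geq0$. By
\eqref{mu} this forces $\mu_m\geq0$ for every $m$. With $\alpha_m=-\sqrt{\mu_m}$,
the relations \eqref{mu} are exactly \eqref{ab}.
\end{proof}

\noindent
{\bf Remark.} Keeping $b_1,\ldots,b_{n-1}$ positive is what makes the cutoff
harmless. If $n\geq3$ and $a_1=a_2=0$, then $\phi_a^2$ is comparable to $x_1/r_2$
near a point with $x_1=x_2=0\neq x_3$. Near such a point even the logarithmic
cutoff in $k^{-2}<x_1<k^{-1}$ has weighted energy comparable to
\[
\frac1{\ln^2k}\int_{k^{-2}}^{k^{-1}}\ln\frac1{x_1}\,\frac{dx_1}{x_1}=\frac32,
\]
which does not tend to zero. Truncating the exact solution, as in \cite{FTT},
therefore needs additional care in this case.

\section{Hardy--Sobolev--Maz'ya inequalities}

Below, $K$ denotes positive constants that are independent of $u$ and may change
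from one occurrence to the next.

\begin{proof}[Proof of Theorem B]
Suppose first that $\alpha_n<0$. Write $u=\phi v$ with $\phi=\phi_{-\alpha}$, so
that $Q_\beta[u]=\int\phi^2|\nabla v|^2dx$ by \eqref{gs}. Set
\[
p=\frac{2(n-1)}{n-2},\qquad
R=\int\phi^p\,\big|\nabla|v|^p\big|\,dx,\qquad
I_m=\int\frac{x_1|u|^p}{r_m^2}\,dx,\qquad I_{n+1}=0 .
\]
We use Lemma \ref{lem} with $w=x_1\phi^p$. Here $\sigma_m=1+ps_m$, and so
\[
c_m:=\sigma_m+m-2=p|\alpha_m|+\frac{n-m}{n-2}>0,\qquad m=1,\ldots,n.
\]
Multiply \eqref{div} by $|v|^p\in C_0^1(\Rp)$ and integrate by parts. Since
$x_1|\E_m|\leq1$, the result is
\begin{equation}\label{chain}
c_mI_m\leq(c_m+1)I_{m+1}+R .
\end{equation}
Reading this from $m=n$ down to $m=1$ gives $\int|u|^px_1^{-1}dx=I_1\leq KR$. The
bound on $\E_m$ also gives $|\nabla\phi^p|\leq K\phi^p/x_1$. Because
$\frac{pn}{n-1}=2(p-1)=2^*$, it follows from \eqref{GNS} and the Cauchy--Schwarz
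inequality that
\[
\|u\|_{2^*}^p\leq\int\big|\nabla(\phi^p|v|^p)\big|\,dx\leq R+KI_1\leq KR,
\]
\[
R=p\int|u|^{p-1}\phi\,|\nabla v|\,dx\leq p\,\|u\|_{2^*}^{p-1}\,Q_\beta[u]^{1/2}.
\]
Together these prove \eqref{HSM}.

Conversely, assume \eqref{HSM} with $C>0$. For $u\in C_0^\infty(A_L)$, H\"older's
inequality gives
\[
\int\frac{u^2}{|x|^2}\,dx
\leq\left(\int_{A_L}\frac{dx}{|x|^n}\right)^{\frac2n}\|u\|_{2^*}^2
=(\omega L)^{\frac2n}\|u\|_{2^*}^2,
\]
where $\omega$ is the area of the unit hemisphere. Since all $\alpha_m\leq0$,
relations \eqref{ab} and \eqref{mu} show that $\mu_m=\alpha_m^2$. Proposition C now
yields
\[
C\leq(\omega L)^{\frac2n}\Big(\alpha_n^2+\frac{\pi^2}{L^2}\Big),\qquad L>0.
\]
If $\alpha_n$ were $0$, the right hand side would tend to $0$ as $L\to\infty$.
Hence $\alpha_n<0$.
\end{proof}

\noindent
{\bf Remark.} The formula for $c_m$ shows why only $\alpha_n$ matters: the term
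$\frac{n-m}{n-2}$ is positive except at $m=n$. Also, the choice $L=1/|\alpha_n|$
shows that the best constant in \eqref{HSM} is at most
$(1+\pi^2)\,\omega^{2/n}|\alpha_n|^{2(n-1)/n}$.

\section{A further generalization}

A change of exponents in the last proof gives the weighted form of \eqref{HSM}
stated in the introduction of \cite{FTT2}.

\begin{theorem}
Let $n\geq3$, $2<q\leq2^*$ and $\gamma=\frac{n-2}{2}q-n$. Let $\beta$ be given by
\eqref{ab} with $\alpha_1,\ldots,\alpha_{n-1}\leq0$ and $\alpha_n<0$. Then, for
some $C>0$,
\[
Q_\beta[u]\geq C\left(\int_{\Rp}x_1^\gamma|u|^qdx\right)^{\frac2q},
\qquad u\in C_0^\infty(\Rp).
\]
\end{theorem}

\begin{proof}
Write $u=\phi v$ as before, and put
\[
p=1+\frac q2,\qquad f=x_1^{\gamma/2}|u|^p,\qquad
R=\int x_1^{\gamma/2}\phi^p\big|\nabla|v|^p\big|\,dx,\qquad
N=\int x_1^\gamma|u|^qdx .
\]
For $w=x_1^{1+\gamma/2}\phi^p$ we find
$c_m=\sigma_m+m-2=p|\alpha_m|+\frac12(p-2)(n-m)>0$, and \eqref{chain} holds with
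$I_m=\int x_1fr_m^{-2}dx$. As in Section 3, this gives $\int fx_1^{-1}dx\leq KR$
and then $\|f\|_{n/(n-1)}\leq KR$. With
$\lambda=(n-1)\frac{q-2}{q+2}\in(0,1]$ we have
\[
x_1^\gamma|u|^q=\big(fx_1^{-1}\big)^{1-\lambda}\big(f^{\frac n{n-1}}\big)^{\lambda},
\qquad 1+\frac{\lambda}{n-1}=\frac qp .
\]
The H\"older and Cauchy--Schwarz inequalities thus give
$N^{p/q}\leq KR\leq KN^{1/2}Q_\beta[u]^{1/2}$. Since $\frac pq-\frac12=\frac1q$,
the theorem follows.
\end{proof}

\end{document}
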